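\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Dicey Games Made Elementary: Short Proofs for the Shape and Size of Optimal Strategies}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Dicey Games Made Elementary}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Algorithmic game theory}
\keywords{Team games, shared randomness, algebraic numbers}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\bstrat}{\bar{\sigma}}
\newcommand{\blambda}{\bar{\lambda}}
\newcommand{\bdelta}{\bar{\delta}}
\newcommand{\bx}{\bar{x}}
\newcommand{\SH}{S_{\mathsf{H}}}
\newcommand{\ST}{S_{\mathsf{T}}}

\begin{document}

\maketitle

\begin{abstract}
Three players try to call the same side of a coin as their opponent, the Devil, who knows their plan. Every two of them share a die that nobody else sees. How often can they win? Brice, Henzinger, and Thejaswini answered this question with an SMT solver. They also proved a general result about such \emph{dicey games}: some optimal strategy cuts each die into at most as many intervals as the Devil has actions, and can be written down, along with its value, in exponentially many bits.

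We give a short, self-contained proof of that result, using only calculus and elementary algebra. It needs no Fritz John conditions and no real algebraic geometry. We also solve the three-player puzzle by hand.
\end{abstract}

\section{Introduction}

A team facing a well-informed opponent needs to be both unpredictable and coordinated. Whether it can be both depends on who sees which random numbers.

Take matching pennies. Ada, Bertrand, Claude, and the Devil each call Heads or Tails at the same moment, and the first three win if the four calls are equal. The Devil knows the team's strategy, but sees none of its random numbers, or \emph{dice}. With private dice the team can secure a winning probability of $1/8$, and with a die seen by all three it can secure $1/2$. Brice, Henzinger, and Thejaswini~\cite{BHT} asked about a case in between.

\begin{quote}
\textbf{Triangular matching pennies.} Each of the three pairs of team players shares a die, uniform on $[0,1]$. Which winning probability can the team secure?
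\end{quote}

The answer is an irrational number, about $0.2781$. To reach it, the players agree on a threshold, and each calls Heads exactly when both of their dice exceed it. So a single cut per die is enough, and that cut is the root of a small integer polynomial. The main results of~\cite{BHT} show that both features persist, suitably scaled, for all payoffs and all patterns of sharing.

\subsection{Our results}

We reprove those results in full. Consider any dicey game in which the Devil has $k$ actions.

The first result (\cref{thm:grid}) says that an optimal strategy exists and can be chosen \emph{$k$-grid}: each die is cut into $k$ intervals, and the players only look at the intervals in which their dice fall. Our proof starts from a fine grid and slides the cuts until all but $k$ intervals of each die have closed.

The second result (\cref{thm:size}) says that the cuts and the value can be taken to be algebraic numbers of exponential size. This is the harder half, and the one where most is saved. We replace all the constraints on the cuts by a fine, and add a small bonus of high degree. The gradient equations then express a fixed power of each unknown by terms of lower degree. This makes each unknown an eigenvalue of an explicit matrix, and the bound is read off one determinant.

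Finally, we obtain the value of triangular matching pennies (\cref{thm:triangle}) with a three-row table and the AM--GM inequality, where~\cite{BHT} calls the solver Z3.

\subsection{Earlier work}

The model, the three theorems, and the system of inequalities in \cref{ssec:system} are due to~\cite{BHT}. Our contribution is the proofs. Their ingredients have the following origins.

\subparagraph*{Finitely many intervals.}
The proof in~\cite{BHT} conditions on the roll of one die, places the mean payoff vector in the convex hull of the conditional ones, applies Carath\'eodory's theorem, and passes to a facet. It then rebuilds the strategy from the selected slices, and checks that the dice already treated are unharmed. Rosset, Gisin, and Wolfe~\cite{RGW} had used slices and Carath\'eodory's theorem for hidden variables in networks. They devote an appendix to the convex hull step, since the set of conditional vectors need not be closed. We avoid conditioning and convex hulls by making everything finite first. What remains is the standard pivot of linear programming, which also underlies Carath\'eodory's theorem and the small supports of matrix games~\cite{SS}.

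\subparagraph*{The size of an optimum.}
The proof in~\cite{BHT} combines the Fritz John conditions, a constraint qualification, a stratification of semialgebraic sets, and a bound on sample points from~\cite{BPR}. One could instead quote effective quantifier elimination~\cite{BPR}, but this only moves the difficulty into the citation. Jeronimo, Perrucci, and Tsigaridas~\cite{JPT} bound constrained polynomial optima directly. They deform every constraint, introduce Lagrange multipliers, and use height estimates for bihomogeneous resultants.

The closest argument to ours is that of Jeronimo and Perrucci~\cite{JP}, on the minimum of a single polynomial over a simplex. We borrow from it the perturbation by a sum of high powers, followed by taking an extreme coefficient of a characteristic polynomial; see also~\cite{Canny} and~\cite[Chapter~12]{BPR}. That method applies to interior optima, and~\cite{JP} reaches the boundary by induction on the faces of the simplex, which is not available for our nonlinear constraints. We combine it with the quadratic penalty of Courant~\cite{Courant}, which McShane~\cite{McShane} used to prove the multiplier rule. The penalty makes every optimum a limit of interior ones, so that multipliers and degenerate cases never arise.

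\subparagraph*{The triangle.}
If all three players use the same symmetric rule, the puzzle asks for a two-colouring of a large complete graph with many triangles of each colour. That case is covered by a theorem of Huang, Linial, Naves, Peled, and Sudakov~\cite{HLNPS}, proved by shifting, and gives the same constant. Here the three rules are arbitrary.

\subsection{Structure of the paper}

\Cref{sec:definitions} fixes notation. \Cref{sec:grid} treats the triangle and then grid strategies in general. \Cref{sec:size} bounds the size of an optimal strategy. A reader interested only in the general results may skip \cref{ssec:triangle}.

\section{Definitions}\label{sec:definitions}

We write $[n]=\{1,\dots,n\}$, and use bars for tuples.

\subsection{Games, dice, and strategies}

\begin{definition}[Dicey game]
A \emph{dicey game} consists of:
\begin{itemize}
\item a finite \emph{team} $\Pi$, with a finite nonempty set $A_p$ of \emph{actions} for each $p\in\Pi$;
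\item a set $[k]$ of actions for the \emph{Devil}, where $k\geq1$;
\item a \emph{payoff function} $\mu:\left(\prod_{p\in\Pi}A_p\right)\times[k]\to\Zb$;
\item $n$ independent \emph{dice}, uniform on $[0,1]$, and for each $p\in\Pi$ the set $\Delta_p\subseteq[n]$ of dice that $p$ sees.
\end{itemize}
\end{definition}

We assume $n\geq1$, since adding a die that nobody sees changes nothing. Throughout, we put $M=\max(1,\max|\mu|)$.

\begin{definition}[Collective strategy, value]
A \emph{collective strategy} $\bstrat$ consists of a measurable map $\sigma_p:[0,1]^{\Delta_p}\to A_p$ for each $p\in\Pi$. We write $\Eb(\bstrat,b)$ for its expected payoff against the Devil's action $b$. Its \emph{value} is $\val(\bstrat)=\min_{b\in[k]}\Eb(\bstrat,b)$, and it is \emph{optimal} if it maximises the value among all collective strategies.
\end{definition}

\subsection{Grids}

\begin{definition}[Grid strategy]
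A \emph{grid} partitions the range of each die $i$ into finitely many consecutive intervals, say $m_i$ of them, possibly of length zero. A collective strategy is a \emph{grid strategy} if, for some grid, the action of each player $p$ depends only on the intervals in which the dice of $\Delta_p$ fall. It is \emph{$k$-grid} if one can take $m_i\leq k$ for all $i$. In that case, we add empty intervals so that $m_i=k$.
\end{definition}

In particular, a $k$-grid strategy has at most $k$ pieces along every axis-parallel line, as the definition in~\cite{BHT} requires.

A grid strategy is described by two pieces of data. Its \emph{scheme} consists of a table $\prod_{i\in\Delta_p}[m_i]\to A_p$ for each player $p$. Its \emph{lengths} $\blambda$ give the length $\lambda_{ij}$ of the $j$th interval of die $i$; the \emph{cuts} are the sums $\lambda_{i1}+\dots+\lambda_{ij}$. Conversely, a scheme can be combined with any non-negative lengths that sum to $1$ for each die. If the scheme prescribes the team's actions $\bar a_{j_1\dots j_n}$ when each die $i$ falls in its $j_i$th interval, then by independence:
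\begin{equation}\label{eq:payoff}
\Eb(\bstrat,b)=P_b(\blambda),\qquad\text{where}\quad
P_b(\blambda)=\sum_{j_1,\dots,j_n}\mu(\bar a_{j_1\dots j_n},b)\,\lambda_{1j_1}\cdots\lambda_{nj_n}.
\end{equation}

\subsection{Size}

\emph{Size} means number of bits. The payoff function may be given as a table, or succinctly as in~\cite{BHT}. We only use that $n$, $k$, $|\Pi|$, $\log|A_p|$, and $\log M$ are at most the size $s$ of the game. \emph{Exponential} means $2^{s^{O(1)}}$. As in~\cite{BHT}, an algebraic number is measured by its minimal polynomial, which we take with coprime integer coefficients. Saying which real root is meant costs only logarithmically many further bits.

The \emph{norm} $\|f\|$ of a polynomial, in any number of variables, is the sum of the absolute values of its coefficients. It satisfies
\[
\|f+g\|\leq\|f\|+\|g\|,\qquad \|fg\|\leq\|f\|\,\|g\|,\qquad \|\partial_i f\|\leq\deg(f)\,\|f\|.
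\]
The norm of a row of polynomials is the sum of their norms. By the Leibniz formula, the norm of a determinant is at most the product of the norms of its rows.

\section{Slide the cuts until an interval shuts}\label{sec:grid}

We first find the best $2$-grid strategy for the triangle. We then show that, in every dicey game, the best $k$-grid strategy is optimal.

\subsection{The triangle, by hand}\label{ssec:triangle}

In triangular matching pennies there are three dice, and each pair of dice is seen by one of the three team players. Everybody chooses Heads or Tails. The payoff is $1$ if the four choices agree, and $0$ otherwise.

The polynomial $X^3-3X+1$ decreases on $[0,1]$, is positive at $0$, and is negative at $0.35$. Let $\alpha<0.35$ be its root in that interval, and put
\[
\beta=(1-\alpha)^3=3\alpha^2-2\alpha^3\approx0.2781.
\]
Note that $\beta>0.65^3>1/4$.

\begin{theorem}\label{thm:triangle}
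The optimal value in triangular matching pennies is $\beta$.
\end{theorem}

The strategy of~\cite{BHT} attains $\beta$: each player calls Heads when both visible dice exceed $\alpha$, and Tails otherwise. All call Heads when the three dice exceed $\alpha$, which has probability $(1-\alpha)^3$. All call Tails when at most one die does, which has probability $3\alpha^2-2\alpha^3$.

For the upper bound, \cref{thm:grid} below, whose proof is independent of this subsection, leaves us with the following lemma.

\begin{lemma}
In triangular matching pennies, every $2$-grid strategy has value at most $\beta$.
\end{lemma}

\begin{proof}
The intervals in which the dice fall form three independent bits $(x,y,z)$. Let $\SH,\ST\subseteq\{0,1\}^3$ be the sets on which the whole team calls Heads and Tails, respectively. The value is $\min(\prob(\SH),\prob(\ST))$, so we may assume that both are nonempty. Two points that agree in two coordinates look the same to one player. Hence:
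\begin{quote}
every point of $\SH$ differs from every point of $\ST$ in at least two coordinates.
\end{quote}
We use only this property and the independence of the bits. We may therefore permute coordinates, flip bits, and exchange the two sets.

\subparagraph*{One of the sets is a single point.}
Say $\SH=\{111\}$. Let $p,q,r$ be the probabilities that the three bits equal $1$, and write $\prob(\SH)=pqr=c^3$. Points of $\ST$ contain at most one $1$, so the AM--GM inequality gives
\[
\prob(\ST)\leq1-(pq+qr+rp)+2pqr\leq1-3c^2+2c^3.
\]
On $[0,1]$ the last expression decreases and $c^3$ increases, and both equal $\beta$ at $c=1-\alpha$. One of them is thus at most $\beta$.

\subparagraph*{Both sets have at least two points.}
Up to symmetry, there are three pairs of points:
\begin{center}
\begin{tabular}{c|c}
pair & points that differ from both in at least two coordinates\\\hline
$000,\ 001$ & $110,\ 111$\\
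$000,\ 110$ & $011,\ 101$\\
$000,\ 111$ & none
\end{tabular}
\end{center}
So each set has exactly two points, and $(\SH,\ST)$ is one of the first two rows. In both rows, $\SH=E\cap F$ and $\ST=E^c\cap F^c$ for two independent events $E$ and $F$. These are $x=0$ and $y=0$ in the first row, and $x=y$ and $z=0$ in the second. Therefore
\[
\prob(\SH)\,\prob(\ST)=\prob(E)\prob(E^c)\,\prob(F)\prob(F^c)\leq1/16,
\]
and the value is at most $1/4<\beta$.
\end{proof}

\subsection{General result: the best grid is optimal}

\begin{theorem}\label{thm:grid}
Every dicey game in which the Devil has $k$ actions has an optimal collective strategy that is $k$-grid. In particular, every collective strategy is matched or beaten by a $k$-grid one.
\end{theorem}

\begin{proof}
There are finitely many schemes with $k$ intervals per die. For each of them, by~\eqref{eq:payoff}, the value is a continuous function of the lengths, which range over a compact set. So there is a best $k$-grid strategy; let $v$ be its value.

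\subparagraph*{No grid strategy beats $v$.}
Consider a grid strategy in which some die has $m>k$ intervals, with lengths $\bar\ell\in\Rb^m$. Fix the scheme and the lengths of the other dice. By~\eqref{eq:payoff}, the payoff against $b$ is then a linear form $L_b(\bar\ell)$. The $k$ homogeneous equations
\[
\delta_1+\dots+\delta_m=0,\qquad L_1(\bdelta)=L_2(\bdelta)=\dots=L_k(\bdelta)
\]
have a solution $\bdelta\neq\bar0$. Changing its sign if necessary, we have $L_b(\bdelta)\geq0$ for all $b$. As $\bdelta$ has a negative coordinate, we can move $\bar\ell$ in the direction $\bdelta$ until some length is zero, and delete that interval. The lengths remain non-negative with sum $1$, and no payoff has decreased. Repeating this step ends in a $k$-grid strategy, so the initial value was at most $v$.

\subparagraph*{No collective strategy beats $v$.}
Take any $\bstrat$ and $\varepsilon>0$. Each measurable set $\sigma_p^{-1}(a)$ agrees with a finite union $B_{pa}$ of axis-parallel boxes outside a set of measure at most $\varepsilon$.\footnote{By the definition of Lebesgue measure, the set is covered by a sequence of boxes whose total volume exceeds its measure by at most $\varepsilon/2$. Drop a tail of total volume at most $\varepsilon/2$.} Let each player $p$ play the first action $a$ such that $B_{pa}$ contains the roll that $p$ sees, and a fixed action if there is none. This is a grid strategy, since finitely many boxes are involved. It agrees with $\bstrat$ outside the exceptional sets, whose total probability is at most $\varepsilon\sum_p|A_p|$. Hence $\val(\bstrat)\leq v+2M\varepsilon\sum_p|A_p|$, and we let $\varepsilon$ tend to $0$.
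\end{proof}

\section{The size of optimal strategies}\label{sec:size}

The optimal lengths may form a continuum, so we need a way to single out a point that has a short description. We allow the team to violate its constraints against a growing fine, add a vanishing bonus, and follow the maximiser to its limit.

Here is the idea with one unknown. To maximise $t$ subject to $2-t^2\geq0$, take a large integer $u$ and maximise
\[
t-u\min(2-t^2,0)^2+\frac{t^5}{5u}
\]
over $[-2,2]$. The derivative vanishes at the maximiser, which gives $t^4=4u^2\,t(t^2-2)-u$. As $u\to\infty$, the coefficient of the highest power of $u$ must tend to zero, so the optimum is a root of $t(t^2-2)$. With several unknowns we get one equation for each. The pure powers on their left-hand sides, supplied by the bonus, will let us separate the unknowns.

\subsection{The constraints}\label{ssec:system}

By \cref{thm:grid}, we can fix the scheme of an optimal $k$-grid strategy, of value $v$. Put $N=nk+1$ and write points of $\Rb^N$ as $\bx=(\blambda,t)$, so that $x_N=t$. The \emph{constraints} are the integer polynomials
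\[
\lambda_{ij},\qquad \pm\Bigl(1-\sum_{j=1}^k\lambda_{ij}\Bigr),\qquad P_b(\blambda)-t
\qquad\qquad(i\in[n],\ j,b\in[k]).
\]
There are at most $4nk$ of them, each of degree at most $n$ and norm at most $2Mk^n$.

A point is \emph{feasible} if all constraints are non-negative there. By~\eqref{eq:payoff}, this says that $\blambda$ and our scheme define a strategy of value at least $t$. The largest feasible $t$ is therefore $v$. We call a feasible point \emph{optimal} if $t=v$. Optimal points define optimal strategies, and lie in $[-M,M]^N$.

\subsection{A fine, a bonus, and a determinant}

\begin{theorem}\label{thm:size}
Every dicey game has an optimal $k$-grid strategy whose lengths, cuts, and value are algebraic numbers of degree at most $(2n)^{nk+1}$ and size $(2n)^{O(nk)}\log(2M)$. In particular, that strategy and its value have representations of size at most exponential in the size of the game.
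\end{theorem}

Put $d=2n$ and $C=33n^2k^{2n+1}M^2$. We first produce the equations.

\begin{proposition}\label{prop:fine}
There are points $\bx^{(u)}$, indexed by an infinite set of positive integers $u$ and converging to an optimal point $\bx^\star$, such that
\begin{equation}\label{eq:power}
\bigl(x^{(u)}_i\bigr)^d=R_i\bigl(u,\bx^{(u)}\bigr)\qquad\text{for all $u$ and all $i\in[N]$,}
\end{equation}
where the polynomials $R_i\in\Zb[U,X_1,\dots,X_N]$ have norm at most $C$ and total degree less than $d$ in $X_1,\dots,X_N$.
\end{proposition}

\begin{proof}
With $g$ ranging over the constraints, define the fine and the bonus by
\[
F(\bx)=\sum_g\min(g(\bx),0)^2,\qquad G(\bx)=\sum_{i=1}^N\frac{x_i^{d+1}}{d+1}.
\]
The fine is non-negative and vanishes exactly at feasible points. It is differentiable, since $y\mapsto\min(y,0)^2$ has derivative $2\min(y,0)$. For each integer $u\geq1$, let $\bx^{(u)}$ maximise
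\[
\Phi_u(\bx)=x_N-uF(\bx)+G(\bx)/u
\]
over the box $[-2M,2M]^N$. Pass to a subsequence along which $\bx^{(u)}$ converges, say to $\bx^\star$, and the set $J$ of constraints that are negative at $\bx^{(u)}$ does not depend on $u$.

As $G$ is bounded on the box, comparing $\bx^{(u)}$ with an optimal point gives
\[
x_N^{(u)}-uF\bigl(\bx^{(u)}\bigr)\geq v-O(1/u).
\]
Since $x_N^{(u)}\leq2M$, this forces $F(\bx^\star)=0$. Since $F\geq0$, it also forces $x^\star_N\geq v$. So $\bx^\star$ is optimal, and in particular interior to the box. After discarding finitely many $u$, each $\bx^{(u)}$ is interior too, and the gradient of $\Phi_u$ vanishes there. The equation $u\,\partial_i\Phi_u(\bx^{(u)})=0$ is~\eqref{eq:power}, with
\[
R_i=2U^2\sum_{g\in J}g\,\partial_ig-U\,\partial_iX_N.
\]
This polynomial has degree at most $2n-1$ in $X_1,\dots,X_N$, and its norm is at most $2\cdot4nk\cdot n(2Mk^n)^2+1\leq C$.
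\end{proof}

We now separate the unknowns. Put $D=d^N$ and $K=(1+NC^{dN})^D$.

\begin{proposition}\label{prop:eigen}
Let $h$ be a sum of distinct variables among $X_1,\dots,X_N$. Then $h(\bx^\star)$ is a root of a nonzero polynomial $q\in\Zb[Y]$ of degree at most $D$ and norm at most $K$.
\end{proposition}

\begin{proof}
Call a monomial in $X_1,\dots,X_N$ \emph{reduced} if all its exponents are less than $d$. Let $\bar w$ be the column vector of the $D$ reduced monomials.

We claim that every monomial of degree $e$ agrees, at all the points $(u,\bx^{(u)})$, with a $\Zb[U]$-linear combination of reduced monomials whose norm is at most $C^e$. This is clear if the monomial is reduced. Otherwise it has a factor $X_i^d$, which~\eqref{eq:power} lets us replace by $R_i$. The result is a $\Zb[U]$-linear combination, of norm at most $C$, of monomials of degree less than $e$. The claim follows by induction on $e$.

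Each entry of $h\bar w$ is a sum of at most $N$ monomials of degree at most $(d-1)N+1\leq dN$. The claim thus gives a $D\times D$ matrix $A(U)$ over $\Zb[U]$, with rows of norm at most $NC^{dN}$, such that
\[
A(u)\,\bar w\bigl(\bx^{(u)}\bigr)=h\bigl(\bx^{(u)}\bigr)\,\bar w\bigl(\bx^{(u)}\bigr).
\]
One entry of $\bar w$ is the monomial $1$, so $h(\bx^{(u)})$ is an eigenvalue of $A(u)$. The characteristic polynomial $\det(YI-A(U))$ is monic of degree $D$ in $Y$, hence nonzero, and has norm at most $K$. Sort it by powers of $U$:
\[
\det\bigl(YI-A(U)\bigr)=q_r(Y)\,U^r+\dots+q_1(Y)\,U+q_0(Y),\qquad q_r\neq0.
\]
This vanishes at $U=u$, $Y=h(\bx^{(u)})$. Dividing by $u^r$ and letting $u\to\infty$ gives $q_r(h(\bx^\star))=0$, so we can take $q=q_r$.
\end{proof}

It remains to count bits.

\begin{proof}[Proof of \cref{thm:size}]
Take the optimal strategy defined by $\bx^\star$. Its lengths, its cuts, and its value all have the form $h(\bx^\star)$, so each is a root of a polynomial $q$ as in \cref{prop:eigen}. By Gauss's lemma, its minimal polynomial $f$ divides $q$ in $\Zb[Y]$. So $f$ has degree at most $D=(2n)^{nk+1}$, and its leading coefficient has absolute value at most $K$. Every complex root $z$ of $q$ satisfies $|z|\leq K$, because $|z|>1$ implies $|z|^{\deg q}\leq K|z|^{\deg q-1}$. Splitting $f$ into linear factors now gives $\|f\|\leq K(1+K)^D$.

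Thus $f$ has at most $D+1$ coefficients, each of $O(D\log K)$ bits, and its size is
\[
O(D^2\log K)=O(D^3dN\log C)=(2n)^{O(nk)}\log(2M).
\]
The strategy is described by $nk$ such numbers and by its scheme, which lists at most $|\Pi|k^n$ actions. The total is at most exponential in the size of the game.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BPR}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
\newblock {\em Algorithms in Real Algebraic Geometry}.
\newblock Springer, 2nd edition, 2006.

\bibitem{BHT}
L\'eonard Brice, Thomas~A. Henzinger, and K.~S. Thejaswini.
\newblock Dicey games: Shared sources of randomness in distributed systems.
\newblock In {\em LICS 2026}, volume 380 of {\em LIPIcs}, article 30, 2026. arXiv:2601.18303.

\bibitem{Canny}
John Canny.
\newblock Generalised characteristic polynomials.
\newblock {\em Journal of Symbolic Computation}, 9(3):241--250, 1990.

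\bibitem{Courant}
Richard Courant.
\newblock Variational methods for the solution of problems of equilibrium and vibrations.
\newblock {\em Bulletin of the American Mathematical Society}, 49:1--23, 1943.

\bibitem{HLNPS}
Hao Huang, Nati Linial, Humberto Naves, Yuval Peled, and Benny Sudakov.
\newblock On the densities of cliques and independent sets in graphs.
\newblock {\em Combinatorica}, 36(5):493--512, 2016. arXiv:1211.4532.

\bibitem{JP}
Gabriela Jeronimo and Daniel Perrucci.
\newblock On the minimum of a positive polynomial over the standard simplex.
\newblock {\em Journal of Symbolic Computation}, 45(4):434--442, 2010. arXiv:0906.4377.

\bibitem{JPT}
Gabriela Jeronimo, Daniel Perrucci, and Elias Tsigaridas.
\newblock On the minimum of a polynomial function on a basic closed semialgebraic set and applications.
\newblock {\em SIAM Journal on Optimization}, 23(1):241--255, 2013. arXiv:1112.0544.

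\bibitem{McShane}
Edward~J. McShane.
\newblock The Lagrange multiplier rule.
\newblock {\em American Mathematical Monthly}, 80(8):922--925, 1973.

\bibitem{RGW}
Denis Rosset, Nicolas Gisin, and Elie Wolfe.
\newblock Universal bound on the cardinality of local hidden variables in networks.
\newblock {\em Quantum Information and Computation}, 18:910--926, 2018. arXiv:1709.00707.

\bibitem{SS}
Lloyd~S. Shapley and R.~N. Snow.
\newblock Basic solutions of discrete games.
\newblock In {\em Contributions to the Theory of Games I}, pages 27--35. Princeton University Press, 1950.

\end{thebibliography}

\end{document}
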